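\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newtheorem*{thmprod}{Theorem \ref{th:prod}}
\newtheorem*{thmsum}{Theorem \ref{th:sum}}
\newtheorem*{thmcomp}{Theorem \ref{th:comp}}

\title{Local bounds for the clique number\\ of the square of a line graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the square of the line graph of a graph $G$ with maximum degree $\Delta_G$. The bound $\omega(L)\le 1.5\Delta_G^2$ of \'{S}leszy\'{n}ska-Nowak was recently lowered to the optimal $1.25\Delta_G^2$ by Lu, Qiao, Ying and Song.

In this note we replace $\Delta_G^2$ by smaller, local parameters. Using the multigraph theorem of Lu et al., we prove the sharp bound
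\[
\omega(L)\le 1.25\max_{uv\in E(G)} d(u)d(v).
\]
We also show that $\omega(L)\le S_G+\frac12\min\{S_G,k_G^2\}$, where $S_G$ is the largest sum of degrees over the neighborhood of a vertex and $k_G$ is the least integer such that every edge has an end of degree at most $k_G$. When $L$ is complete, we prove the sharp bound $\omega(L)\le 1.25S_G$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a finite simple graph with at least one edge, $d(v)$ and $N(v)$ are the degree and the neighborhood of $v$ in $G$, and $\Delta_G$ is the maximum degree. Two edges \emph{conflict} if they share an end or are joined by an edge. The graph $L$ on $E(G)$ in which conflicting edges are adjacent is the \emph{square of the line graph} of $G$. Its chromatic number is the \emph{strong chromatic index} $\chi_s'(G)$. A subgraph of $G$ whose edges form a clique of $L$ is a \emph{strong clique}.

Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that $\chi_s'(G)\le 1.25\Delta_G^2$ (see \cite{Erdos}). For a long time even the weaker inequality $\omega(L)\le1.25\Delta_G^2$ was open. Chung, Gy\'arf\'as, Tuza and Trotter \cite{CGTT} proved it when $L$ is complete, and Faudree, Schelp, Gy\'arf\'as and Tuza \cite{FSGT} obtained $\omega(L)\le\Delta_G^2$ for bipartite graphs. For general graphs, the coefficient of $\Delta_G^2$ was reduced to $1.74$ by Bruhn and Joos \cite{BJ} (for $\Delta_G\ge400$), to $1.5$ by \'{S}leszy\'{n}ska-Nowak \cite{SN}, to $4/3$ by Faron and Postle \cite{FP}, and to $2607/1987$ by Kumar, Mohar and Pragada \cite{KMP}. Finally Lu, Qiao, Ying and Song \cite{LQYS} used flag algebras to prove the optimal bound $\Delta_G^2+\lfloor\Delta_G/2\rfloor^2$, even for multigraphs. Cheng and Wang \cite{CW} proved the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture itself for $\Delta_G\ge1275$.

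So the bound on $\omega(L)$ cannot be improved as a function of $\Delta_G$. For an irregular graph, however, it can be far from the truth. Faron and Postle \cite{FP} worked with the \emph{Ore-degree} $\sigma_G=\max_{uv\in E(G)}(d(u)+d(v))$ and proved $\omega(L)\le\sigma_G^2/3$. Any such bound is still of order $\Delta_G^2$. We use the parameters
\[
P_G=\max_{uv\in E(G)}d(u)d(v),\qquad
S_G=\max_{v\in V(G)}\sum_{u\in N(v)}d(u),
\]
\[
k_G=\max_{uv\in E(G)}\min\{d(u),d(v)\}.
\]
They satisfy
\[
S_G\le P_G\le \sigma_G^2/4\le\Delta_G^2
\qquad\text{and}\qquad P_G\le k_G\Delta_G .
\]
Both ratios $\sigma_G^2/P_G$ and $P_G/S_G$ are unbounded, as stars and double stars show. Our main theorem keeps the optimal constant and replaces $\Delta_G^2$ by $P_G$.

\begin{thmprod}
Every graph $G$ satisfies $\omega(L)\le1.25P_G$.
\end{thmprod}

The constant is best possible. The bound is smaller than that of \cite{LQYS} whenever no two vertices of maximum degree are adjacent. The proof converts $G$ into a regular multigraph and applies the theorem of \cite{LQYS} to it.

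Our second bound does not depend on \cite{LQYS}. It strengthens the theorem of \cite{SN}, and it shows that the leading constant drops to $1$ when $k_G^2$ is small compared with $S_G$.

\begin{thmsum}
Every graph $G$ satisfies $\omega(L)\le S_G+\frac12\min\{S_G,k_G^2\}$.
\end{thmsum}

For every even $k\ge2$ and every $\Delta\ge k$ there is a graph with $k_G=k$, $\Delta_G=\Delta$ and $\omega(L)=S_G+k^2/4$. So the second term has the right order.

The natural strengthening of Theorem \ref{th:prod} is $\omega(L)\le1.25S_G$. We have not proved it for all graphs. We do prove it in the setting of Chung et al.

\begin{thmcomp}
If $L$ is complete, then $\omega(L)\le1.25S_G$.
\end{thmcomp}

In Section \ref{sec:frac} we deduce local bounds for the fractional strong chromatic index.

\section{Upper bounds for the clique number of $L$}

A \emph{blow-up} of $G$ replaces each vertex by an independent set, possibly empty, and each edge by a complete bipartite graph. An edge of the blow-up \emph{lies over} the edge of $G$ that it comes from.

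\begin{remark}\label{rem:blow}
The edges lying over a strong clique $H$ form a strong clique of the blow-up. This remains true if some of them are replaced by several parallel edges.
\end{remark}

Indeed, any $e,f\in E(H)$ have ends $p\in e$ and $q\in f$ with $pq\in E(G)$. If $e$ and $f$ meet or coincide, we take a common end as $p$ and the other end of $f$ as $q$. In the blow-up every copy of $p$ is adjacent to every copy of $q$.

\subsection{Bipartite graphs}\label{sec:bip}

We start with a count that settles the bipartite case and is used again for general graphs. As in \cite{SN}, we look at a vertex of maximum degree in the strong clique and at the vertex covers given by its neighbors. In addition, we use edges outside the strong clique to pay for edges far from that vertex.

Let $H$ be a strong clique with $m\ge1$ edges. Let $v$ be a vertex of maximum degree $D$ in $H$, and let $U$ be the set of its $D$ neighbors in $H$. Put $W=V(G)\setminus N(v)$, and let $F$ be the set of edges of $H$ with both ends in $W$. For $w\in W$ we use the following notation:
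\begin{enumerate}
\item $r_w$ is the number of edges of $H$ from $w$ to $U$;
\item $b_w$ is the number of edges of $E(G)\setminus E(H)$ from $w$ to $U$;
\item $p_w=r_w+b_w$;
\item $M_w=U\setminus N(w)$ and $\mu_w=|M_w|=D-p_w$.
\end{enumerate}
Put $b=\sum_{w\in W}b_w$. By the choice of $v$, the degree of $w$ in $F$ satisfies
\begin{equation}\label{eq:deg}
d_F(w)\le D-r_w=\mu_w+b_w .
\end{equation}
An edge $xz\in F$ has no end in $N(v)\cup\{v\}$, and it conflicts with $vu$ for each $u\in U$. So $u$ is adjacent to $x$ or to $z$. In other words, $N(u)$ is a vertex cover of $F$, and
\begin{equation}\label{eq:disj}
M_x\cap M_z=\emptyset\qquad\text{for every }xz\in F .
\end{equation}

\begin{lemma}\label{lem:count}
We have $m\le S_G+|F|-b$. Moreover, there is a set $F'\subseteq F$ with $|F'|\ge|F|-b$ such that
\begin{equation}\label{eq:trim}
d_{F'}(x)\le\mu_x\le p_z\qquad\text{whenever }xz\in F' .
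\end{equation}
\end{lemma}

\begin{proof}
At most $S_G$ edges of $G$ meet $N(v)$. Among them are $m-|F|$ edges of $H$ and at least $b$ other edges. This gives the first inequality.

For each $w\in W$ in turn, delete $b_w$ of the remaining edges of $F$ at $w$, or all of them if fewer remain. Let $F'$ be the set that is left. At most $b$ edges were deleted, and \eqref{eq:trim} follows from \eqref{eq:deg} and \eqref{eq:disj}.
\end{proof}

The next theorem strengthens the bound $\Delta_G^2$ for bipartite graphs \cite{FSGT}. It also strengthens the bound $\sigma_G^2/4$ of Cames van Batenburg, Kang and Pirot \cite{CKP} for graphs without a $5$-cycle.

\begin{theorem}\label{th:bip}
If $G$ has no cycle of length five, in particular if $G$ is bipartite, then $\omega(L)\le S_G$.
\end{theorem}

\begin{proof}
Suppose that $xz\in F'$. By \eqref{eq:trim} there are vertices $u\in M_z$ and $u'\in M_x$. By \eqref{eq:disj} they are distinct, $u$ is adjacent to $x$, and $u'$ is adjacent to $z$. Then $v,u,x,z,u'$ form a cycle of length five. Hence $F'=\emptyset$, and Lemma \ref{lem:count} gives $m\le S_G$.
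\end{proof}

\subsection{General case: sums of degrees}

\begin{theorem}\label{th:sum}
Every graph $G$ satisfies $\omega(L)\le S_G+\frac12\min\{S_G,k_G^2\}$.
\end{theorem}

\begin{proof}
We keep the notation of Section \ref{sec:bip} and write $k=k_G$. By Lemma \ref{lem:count}, it is enough to prove the following two claims.

\begin{claim}
$|F|-b\le S_G/2$.
\end{claim}

\begin{proof}
The number of edges of $G$ between $U$ and $W$ is $\sum_{w\in W}p_w$, and it is at most $S_G$. Divide $p_w$ equally among the edges of $F'$ at $w$, if there are any. By \eqref{eq:trim}, an edge $xz\in F'$ receives
\[
\frac{p_x}{d_{F'}(x)}+\frac{p_z}{d_{F'}(z)}
\ge\frac{d_{F'}(z)}{d_{F'}(x)}+\frac{d_{F'}(x)}{d_{F'}(z)}\ge2 .
\]
So $2|F'|\le S_G$.
\end{proof}

\begin{claim}
$|F|-b\le k^2/2$.
\end{claim}

\begin{proof}
We distinguish two cases.

\medskip\noindent\emph{Case 1: $D>k$.}
Here $d(v)>k$, so all vertices of $U$ have degree at most $k$. Every edge $xz\in F'$ has an end, say $z$, of degree at most $k$. By \eqref{eq:trim},
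\[
d_{F'}(x)+d_{F'}(z)\le p_z+d_{F'}(z)\le k .
\]
We may assume that $F'\ne\emptyset$. Let $x$ have the maximum degree $t$ in $F'$. By \eqref{eq:trim} we can choose $u\in M_x$. The vertex cover $N(u)$ of $F'$ avoids $x$, so it contains the $t$ neighbors of $x$ in $F'$. Each of them has degree at most $k-t$ in $F'$. The cover has at most $k-t$ other vertices, each of degree at most $t$ in $F'$. Therefore
\[
|F|-b\le|F'|\le2t(k-t)\le k^2/2 .
\]

\medskip\noindent\emph{Case 2: $D\le k$.}
For $w\in W$, let $a_w$ be the number of edges $wu$ of $G$ with $u\in U$ such that $wu\in E(H)$ or $d(u)\le k$. Each $u\in U$ is on at most $k$ such edges, so $\sum_{w\in W}a_w\le kD$. We always have $a_w\ge r_w$, and $a_w=p_w$ if $d(w)>k$.

Put $c=k/(2D)\ge1/2$. For each end $w$ of an edge of $F$, define
\[
\varphi(w)=\frac{ca_w+b_w}{d_F(w)} .
\]
We will show that $\varphi(x)+\varphi(z)\ge1$ for every $xz\in F$. Summing over $F$ then gives $|F|\le ckD+b=k^2/2+b$, as required.

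By \eqref{eq:deg}, $\varphi(w)\ge(cr_w+b_w)/(\mu_w+b_w)$. Since $p_w(\mu_w+b_w)=\mu_wr_w+Db_w$, we have
\begin{align*}
D(cr_w+b_w)-p_w(\mu_w+b_w)&=r_w(k/2-\mu_w),\\
\mu_w(cr_w+b_w)-cp_w(\mu_w+b_w)&=b_w(\mu_w-k/2).
\end{align*}
Hence
\begin{equation}\label{eq:phi}
\varphi(w)\ge\frac{p_w}{D}\quad\text{if }\mu_w\le\frac k2,
\qquad
\varphi(w)\ge\frac{cp_w}{\mu_w}\quad\text{if }\mu_w>\frac k2 .
\end{equation}
If $\mu_x,\mu_z\le k/2$, we are done, because $p_x+p_z\ge D$ by \eqref{eq:disj}.

So let $\mu=\mu_z>k/2$. Then $c<1$, $p_x\ge\mu$ and $\mu_x\le k-\mu$. We may assume that $\varphi(x)<1$. There are two possibilities for $x$.
\begin{itemize}
\item If $d(x)\le k$, then $1\le d_F(x)\le k-\mu$ and $ca_x+b_x\ge cp_x\ge c\mu$.
\item If $d(x)>k$, then $1>\varphi(x)\ge(cp_x+b_x)/(\mu_x+b_x)$. This implies $\mu_x>cp_x>0$ and $\varphi(x)\ge cp_x/\mu_x$.
\end{itemize}
In both cases $\mu<k$ and $\varphi(x)\ge c\mu/(k-\mu)$. Using \eqref{eq:phi} for $z$, and then $c\ge1/2$ and $k-\mu<\mu$, we get
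\[
\varphi(x)+\varphi(z)\ge\frac{c\mu}{k-\mu}+\frac{c(D-\mu)}{\mu}
=\frac{c(2\mu-k)}{k-\mu}+\frac{k}{2\mu}
\ge\frac{2\mu-k}{2\mu}+\frac{k}{2\mu}=1 .
\]
\end{proof}

The two claims and Lemma \ref{lem:count} give the theorem.
\end{proof}

\subsection{General case: products of degrees}

We use the following theorem. Parallel edges are distinct vertices of the line graph, and degrees count them with multiplicity.

\begin{theorem}[Lu, Qiao, Ying and Song \cite{LQYS}]\label{th:lu}
In a finite loopless multigraph with maximum degree $\Delta$, every strong clique has at most $\Delta^2+\lfloor\Delta/2\rfloor^2\le1.25\Delta^2$ edges.
\end{theorem}

The idea is to blow up each vertex in proportion to its degree and then to add parallel edges until the result is regular. This works with arbitrary edge weights.

\begin{lemma}\label{lem:weight}
Let $w$ assign a positive integer to each edge of $G$. Let $d_w(u)$ be the total weight of the edges at $u$, and put
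\[
P=\max_{uv\in E(G)}\frac{d_w(u)d_w(v)}{w(uv)} .
\]
Then every strong clique $H$ of $G$ satisfies $\sum_{e\in E(H)}w(e)\le1.25P$.
\end{lemma}

\begin{proof}
We may assume that $G$ has no isolated vertices. Choose a positive integer $n$ such that
\[
a(u,v)=\frac{nPw(uv)}{d_w(u)}
\]
is an integer for every ordered pair $(u,v)$ of adjacent vertices. Take the blow-up of $G$ in which $u$ is replaced by a set $V_u$ of $nd_w(u)$ vertices.

Fix an edge $uv$. By the definition of $P$, we have $a(u,v)\ge|V_v|$ and $a(v,u)\ge|V_u|$. Give each vertex of $V_u$ exactly $a(u,v)-|V_v|$ half-edges, and each vertex of $V_v$ exactly $a(v,u)-|V_u|$ half-edges. Since
\[
|V_u|\,a(u,v)=n^2Pw(uv)=|V_v|\,a(v,u),
\]
the two sets receive equally many half-edges. Pair them arbitrarily to form additional edges between $V_u$ and $V_v$. Now exactly $n^2Pw(uv)$ edges lie over $uv$, and each vertex of $V_u$ is on $a(u,v)$ of them.

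Do this for every edge of $G$. In the resulting loopless multigraph, each vertex of $V_u$ has degree
\[
\sum_{v\in N(u)}a(u,v)=nP .
\]
By Remark \ref{rem:blow}, the edges lying over $H$ form a strong clique. Theorem \ref{th:lu} gives
\[
n^2P\sum_{e\in E(H)}w(e)\le1.25(nP)^2 ,
\]
and the lemma follows.
\end{proof}

Our main theorem is the case of unit weights.

\begin{theorem}\label{th:prod}
Every graph $G$ satisfies $\omega(L)\le1.25P_G$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:weight} with $w(e)=1$ for every edge $e$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $k\ge2$ be even and let $\Delta\ge k$. Let $G$ be the blow-up of $C_5$ with one part of size $\Delta-k/2$ and four parts of size $k/2$. Then $L$ is complete, $\Delta_G=\Delta$, $k_G=k$, $S_G=P_G=k\Delta$, and
\[
\omega(L)=k\Delta+k^2/4 .
\]
For $\Delta=k$ this gives equality in Theorem \ref{th:prod} and in Theorem \ref{th:comp} below.
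\end{remark}

\subsection{The case when $L$ is complete}

The graph $L$ is complete exactly when $G$ has no induced $2K_2$. Chung et al.\ \cite{CGTT} proved that such a graph has at most $1.25\Delta_G^2$ edges. We combine this with linear programming duality.

\begin{lemma}\label{lem:lp}
Let $G$ have no induced $2K_2$. Let $x\colon E(G)\to[0,\infty)$, and put $y(u)=\sum_{e\ni u}x(e)$. If $\sum_{u\in N(v)}y(u)\le1$ for every vertex $v$, then $\sum_{e\in E(G)}x(e)\le1.25$.
\end{lemma}

\begin{proof}
Take a counterexample $G$ with the fewest vertices. Choose $x$ to maximize $\sum_e x(e)$ under the given constraints, and call the maximum $\tau$. Thus $\tau>1.25$. Call an edge $e$ \emph{positive} if $x(e)>0$. Every vertex is on a positive edge, since otherwise deleting it would give a smaller counterexample.

The dual program has a rational optimal solution $z\colon V(G)\to[0,\infty)$ with $\sum_v z(v)=\tau$. Put $c(u)=\sum_{v\in N(u)}z(v)$. By dual feasibility and complementary slackness,
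\[
c(u)+c(v)\ge1\quad\text{for every edge }uv,
\]
with equality on positive edges. Let $I$, $K$ and $J$ be the sets of vertices with $c<1/2$, $c=1/2$ and $c>1/2$, respectively. All neighbors of a vertex of $I$ lie in $J$. Every positive edge lies inside $K$ or joins $I$ to $J$.

Suppose that $I\ne\emptyset$. Choose $a\in J$ with the largest number of neighbors in $I$; this number is at least one. We show that every positive edge $e$ meets $N(a)$. Assume that $e$ does not.
\begin{itemize}
\item If $e$ lies inside $K$, take any $i\in N(a)\cap I$. Then $ai$ and $e$ induce $2K_2$.
\item If $e=a'i'$ with $a'\in J$ and $i'\in I$, then $i'\in N(a')\setminus N(a)$. By the choice of $a$, some $i\in I$ lies in $N(a)\setminus N(a')$. Again $ai$ and $e$ induce $2K_2$.
\end{itemize}
Both are impossible. So $\tau\le\sum_{u\in N(a)}y(u)\le1$, a contradiction.

Hence $I=\emptyset$. As every vertex is on a positive edge, $K=V(G)$. Choose a positive integer $n$ such that all numbers $nz(v)$ are integers, and blow up each vertex $v$ to $nz(v)$ vertices. The blow-up has $n\tau$ vertices and is regular of degree $n/2$. By Remark \ref{rem:blow} it has no induced $2K_2$. The theorem of Chung et al.\ gives $n^2\tau/4\le1.25(n/2)^2$. So $\tau\le1.25$, a contradiction.
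\end{proof}

\begin{theorem}\label{th:comp}
If $L$ is complete, then $\omega(L)\le1.25S_G$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:lp} with $x(e)=1/S_G$ for every edge $e$.
\end{proof}

The parameter $S_G$ does not increase on passing to a subgraph. So in any graph $G$, a strong clique that is an induced subgraph has at most $1.25S_G$ edges.

\section{The fractional strong chromatic index}\label{sec:frac}

The \emph{fractional strong chromatic index} $\chi_{fs}'(G)$ is the fractional chromatic number of $L$. \'{S}leszy\'{n}ska-Nowak \cite{SN} deduced from her clique bound that $\chi_{fs}'(G)\le1.75\Delta_G^2$, and Cheng and Wang \cite{CW} obtained the optimal coefficient $1.25$. The deduction of \cite{SN} turns our results into local bounds. They are weaker than \cite{CW} for nearly regular graphs, and they can be stronger by an unbounded factor for irregular ones.

\begin{theorem}
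Every graph $G$ satisfies $\chi_{fs}'(G)\le\min\{1.625P_G,\ 1.75S_G\}$.
\end{theorem}

\begin{proof}
By a theorem of Molloy and Reed \cite{MR}, the fractional chromatic number of any graph $X$ is at most $(\omega(X)+\Delta_X+1)/2$. An edge $uv$ and all edges that conflict with it meet $N(u)\cup N(v)$. So $\Delta_L+1\le2S_G$, and
\[
\chi_{fs}'(G)\le S_G+\omega(L)/2 .
\]
Now apply Theorems \ref{th:prod} and \ref{th:sum}, together with $S_G\le P_G$.
\end{proof}

\section{Final remarks}

\subsection{The constant for sums of degrees}
We conjecture that $\omega(L)\le1.25S_G$ for every graph $G$. The results above prove this if $L$ is complete, if $G$ has no $5$-cycle, if $S_G=P_G$, or if $S_G\ge2k_G^2$. In general we obtain only the constant $1.5$.

\subsection{Two degree bounds}
Let $k\ge2$ be even and let $\Delta\ge k$. Consider the graphs of maximum degree at most $\Delta$ in which the vertices of degree greater than $k$ form an independent set. By Remark \ref{rem:sharp} and Theorems \ref{th:sum} and \ref{th:prod}, the largest value of $\omega(L)$ in this class satisfies
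\[
k\Delta+\frac{k^2}{4}\le\max\omega(L)\le\min\Bigl\{\frac54k\Delta,\ k\Delta+\frac{k^2}{2}\Bigr\}.
\]
The ratio of the two bounds never exceeds $10/9$. It equals $1$ for $\Delta=k$ and tends to $1$ as $\Delta/k\to\infty$. Is the lower bound always the exact value?

\subsection{Colorings}
Is $\chi_s'(G)\le1.25P_G$ for every graph $G$? This would be a local form of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture, and Theorem \ref{th:prod} shows that cliques are no obstruction to it. We do not know the answer even for $\chi_{fs}'(G)$.

\end{document}
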